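\documentclass[aps,prb,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact deconfinement criticality for a spatially anisotropic triangular antiferromagnet with multiple-spin exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A direct and continuous transition between valence-bond-solid (VBS) and N\'eel order is established for a two-dimensional spin-$1/2$ magnet with SU(2) symmetry. The Hamiltonian consists of finite-range multiple-spin exchanges on the spatially anisotropic triangular lattice, with three spins per unit cell. An exact ground state is given for every value of the tuning parameter $\lambda$, and its correlations are computed with free fermions. The VBS order vanishes as $|\lambda|^{1/4}$ for $\lambda\to0^-$, and the N\'eel moment sets in as $\lambda^2\ln(1/\lambda)$ for $\lambda>0$. All local observables are continuous, the correlation-length exponent is $\nu=1$ on both sides, and the two spinons of the lowest triplet unbind at the transition. The model is frustration free, and the transition point is multicritical.
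\end{abstract}

\maketitle

\section{Introduction}

The VBS and N\'eel states break unrelated symmetries. In the deconfinement scenario,\cite{Senthil,Levin} they can nevertheless meet at a continuous transition: a vortex of the VBS pattern carries spin $1/2$, so that condensing the vortices destroys one order and creates the other. Nishiyama\cite{Nishiyama} examined this scenario for the spatially anisotropic triangular antiferromagnet with four-spin ring exchange. From clusters of up to 32 spins, he inferred a direct transition with $\nu=0.80(15)$, and he proposed more general ring exchanges as a next step.

The order of the VBS-N\'eel transition has proved hard to determine numerically. Early Monte Carlo data for the square lattice suggested continuity,\cite{Sandvik,Melko} whereas recent studies favor a weak first-order transition, close to either a multicritical point\cite{Takahashi,Li} or a pair of complex fixed points.\cite{Stocker} On the rigorous side, Zhang and Levin\cite{Zhang} solved a deconfined critical point in one dimension with discrete symmetry, and raised the question of higher dimensions. To our knowledge, a continuous VBS-N\'eel transition has not been proved for any two-dimensional SU(2)-invariant Hamiltonian of finite range. In this paper we construct such a Hamiltonian.

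It belongs to the general ring-exchange family
\begin{equation}\label{ring}
{\cal H}(\lambda)=\sum_P J_P(\lambda)\,(P+P^{-1}),
\end{equation}
where $P$ runs over permutations of nearby spins and the $J_P$ are real. We draw the triangular lattice as $\mathbb Z^2$ with bonds $(1,0)$, $(0,1)$ and $(1,1)$. The last direction is that of the $J$-bond chains of Ref.~\onlinecite{Nishiyama}. The unit cell $r=(j,l)$ is the trimer of sites $(j,3l)+i(1,1)$, $i=0,1,2$, with spins ${\bf s}_{r,i}$. Each cell has half-odd-integer spin, so the Lieb-Schultz-Mattis constraint\cite{Hastings} behind the deconfinement scenario is in force. We set
\begin{equation}
{\bf S}_r={\bf s}_{r,0}+{\bf s}_{r,1}+{\bf s}_{r,2},\qquad
b_r=2\,{\bf s}_{r,0}\cdot{\bf s}_{r,1}+\tfrac12 .
\end{equation}
The sum $\sum_r(-1)^{j+l}{\bf S}_r$ is the usual N\'eel order parameter of the original lattice. The sum $\sum_r(-1)^l b_r$ measures an alternation of bond energy from cell to cell along the chains.

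We use tori of $N=LM$ cells, with $L$ and $M$ large and even. The thermodynamic limit means $M\to\infty$ followed by $L\to\infty$. Throughout, $\alpha=1/(1+|\lambda|)$.

\medskip\noindent
{\bf Theorem.} {\it There are couplings $J_P(\lambda)$, $|\lambda|\le1/2$, of fixed finite range, invariant under all cell translations, continuous in $\lambda$ and analytic on either side of $0$, and an explicit translation-invariant singlet ground state $\Psi(\lambda)$, with the following properties. Here $\omega$ denotes the thermodynamic limit of the expectation in $\Psi(\lambda)$.

(a) For $\lambda<0$, the spin gap is $2|\lambda|$, and $\omega({\bf S}_0\cdot{\bf S}_r)$ vanishes beyond neighboring cells. There is VBS order: for every $j$,
\begin{equation}\label{D}
\lim_{l\to\infty}(-1)^l\omega(b_0b_{(j,l)})=D^2,\qquad
D=\Big(\frac{1-\alpha^2}{1+\alpha^2}\Big)^{1/4}\simeq|\lambda|^{1/4}.
\end{equation}

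(b) For $\lambda>0$, $\Psi$ is the only singlet ground state. It has N\'eel order:
\begin{equation}\label{m}
\lim_{|r|\to\infty}(-1)^{j+l}\omega({\bf S}_0\cdot{\bf S}_r)=m^2>0,\qquad
m=\frac{\lambda^2}{2\pi}\Big[\ln\frac1\lambda+O(1)\Big].
\end{equation}
Connected correlations of all SU(2)-invariant local operators decay exponentially in $|l|$, uniformly in $j$. Hence there is no VBS order at any wave vector.

(c) Every local expectation value is continuous in $\lambda$. At $\lambda=0$ the spin correlation is as in (a), while $C(j)=\omega(b_0b_{(j,0)})$ decays as $j^{-1/2}$ for even $j$ and vanishes for odd $j$. For $\lambda\ne0$, the decay length $\xi$ of $C(j)-C(\infty)$ is given by
\begin{equation}\label{xi}
\xi^{-1}=2\ln(1+|\lambda|)\quad(\lambda<0),\qquad
\xi^{-1}=\ln(1+\lambda)\quad(\lambda>0).
\end{equation}
Thus $\nu=1$.

(d) For $\lambda<0$, a lowest triplet consists of two spinons. In the thermodynamic limit, the probability that they have any given separation is $O(1/\ln|\lambda|^{-1})$ as $\lambda\to0^-$.}
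\medskip

The couplings are specially chosen, and the theorem does not decide the transition in the three-coupling model of Ref.~\onlinecite{Nishiyama}. Our Hamiltonian is of the Rokhsar-Kivelson (RK) type,\cite{RK,Castelnovo} and it has the additional ground states typical of that class. For $\lambda<0$ they lie in other winding sectors, and for $\lambda>0$ they have nonzero total spin.

Section~\ref{model} defines the Hamiltonian. Section~\ref{results} proves the theorem, and Sec.~\ref{summary} discusses its scope.

\section{Construction: Dimers and spinons}\label{model}

The spin-$1/2$ subspace of a trimer is the product of a spin ${\bf S}_r$ and a spinless label $b_r=\pm1$.\cite{Mila} We put ${\bf S}_r$ on the site $r$ of an auxiliary square lattice with sublattices A and B, and $b_r$ on the face $r+(\frac12,\frac12)$. The labels will make different valence-bond patterns orthogonal, as in Ref.~\onlinecite{Schuch}.

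A horizontal bond carries a \emph{dimer} if both adjacent faces are $+$. A vertical bond carries one if both adjacent faces are $-$. The four faces around a site determine its status and its weight:
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
four faces & site & weight\\ \hline
all equal & two dimers (forbidden) & $0$\\
exactly three equal & one dimer & $1$\\
horizontal stripes & one dimer & $c$\\
vertical stripes & one dimer & $c'=2/c$\\
checkerboard & no dimer (\emph{spinon}) & $x$\\ \hline
\end{tabular}
\end{center}
A configuration $b$ is \emph{allowed} if it has no forbidden site. It then has the same number $p(b)$ of spinons on A and on B. Let $W(b)$ be the product of the site weights. We follow the path
\begin{equation}\label{path}
(c^2,\,x,\,\mu)=\begin{cases}(2+2|\lambda|,\ 0,\ |\lambda|),&\lambda\le0,\\ (2,\ \sqrt2\lambda,\ 0),&\lambda\ge0,\end{cases}
\end{equation}
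where $\mu$ will be the energy of a spinon.

Take spinors $z,w$ with $z\wedge w=z_\uparrow w_\downarrow-z_\downarrow w_\uparrow=1$. Let $\chi_b(z,w)$ be the product of a normalized singlet on each dimer, oriented from A to B, of $z$ on each A spinon, and of $w$ on each B spinon. If $\Pi$ is the two-spin singlet projector, then
\begin{equation}\label{contract}
\sqrt2\,\Pi\,(z\otimes w)=|\text{singlet}\rangle .
\end{equation}
The right side does not depend on $z$ or $w$. For this reason an SU(2)-invariant Hamiltonian can have a spinon condensate as an exact ground state.

For a unit vector ${\bf e}$, let $z$ be a unit spinor along ${\bf e}$, and let $w=(-\bar z_\downarrow,\bar z_\uparrow)$, which points along $-{\bf e}$. The phase of $z$ cancels in $\chi_b$. With the normalized measure on the sphere, define
\begin{equation}\label{psi}
\Psi_{\bf e}=\sum_b\sqrt{W(b)}\,|b\rangle\,\chi_b({\bf e}),\qquad
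\Psi=\int d{\bf e}\,\Psi_{\bf e}.
\end{equation}
The state $\Psi$ is a singlet. A translation exchanging A and B reverses $N/2-p$ singlets and exchanges $z$ and $w$. Since $(w,-z)$ is the pair belonging to $-{\bf e}$, it maps $\Psi_{\bf e}$ to $(-1)^{N/2}\Psi_{-{\bf e}}=\Psi_{-{\bf e}}$. Hence $\Psi$ is translation invariant.

A \emph{move} is an ordered pair $(\beta,\beta')$ of distinct patterns on a square of $6\times6$ faces, which agree on the outer ring and are allowed at the 25 enclosed sites. The dimers leaving these sites are fixed by the outer ring. Therefore $\beta$ and $\beta'$ cover the same set $U$ of remaining sites by dimers and spinons, and their spinon numbers differ by the same amount $q$ on A and on B. We require that $\beta'$ have at least as many spinons as $\beta$, so $q\ge0$.

For each move, choose $q$ disjoint A-B pairs of spinons of $\beta'$. Choose also a sublattice-preserving permutation of $U$ that carries these pairs and the dimers of $\beta'$ onto the dimers of $\beta$. Translated moves receive translated choices. Let $F$ apply $\sqrt2\,\Pi$ to each chosen pair and then permute the spins ${\bf S}_r$ accordingly. By Eq.~(\ref{contract}),
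\begin{equation}\label{F}
F\chi_{\beta'}(z,w)=\chi_\beta(z,w)\qquad\text{whenever }z\wedge w=1 .
\end{equation}
The ratio $R=\sqrt{W(\beta')/W(\beta)}$ equals $x^q$ times half-integer powers of $c$ and $c'$. This expression defines $R$ also at $x=0$. Put
\begin{equation}
Q=R\,|\beta\rangle\langle\beta|-|\beta\rangle\langle\beta'|\,F .
\end{equation}

Let $f_r$, $\rho_r$ and $d_{rr'}$ be the projectors onto a forbidden site, a spinon and a dimer. Let $\Pi^{3/2}_r$ project a trimer onto spin $3/2$. The Hamiltonian is
\begin{align}
{\cal H}&={\cal H}_0+{\sum_{r,r'}}'\rho_r\rho_{r'}\Pi_{rr'}+\sum_{\rm moves}Q^\dagger Q,\label{H}\\
{\cal H}_0&=\sum_r\big(\Pi^{3/2}_r+f_r+\mu\rho_r\big)+\sum_{\langle rr'\rangle}d_{rr'}(1-\Pi_{rr'}).\nonumber
\end{align}
The primed sum runs over distinct sites of the same sublattice with $|r-r'|_\infty\le5$. Every term other than $\Pi^{3/2}_r$ is defined to vanish if one of its trimers has spin $3/2$.

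Each term is real, symmetric, SU(2) invariant and of bounded support. By Schur-Weyl duality it is a linear combination of permutations of the original spins. Taking the real and symmetric part of that combination gives the form (\ref{ring}). The interaction has finite, nonzero one-sided derivatives at $\lambda=0$, so the exponents refer to a linear distance in coupling space.

All terms are nonnegative and annihilate $\Psi_{\bf e}$; for $Q$ this follows from Eq.~(\ref{F}). Hence $\Psi_{\bf e}$ and $\Psi$ are ground states.

\section{Exact results}\label{results}

\subsection{Ground states and spin gap}\label{ground}

It is convenient to use $g_{(j,l)}=(-1)^{j+l}b_{(j,l)}$. A site is forbidden if its four $g$'s form a checkerboard, and it is a spinon if they are all equal.

\emph{Clearing a square.} In an allowed configuration, set $g=+$ on a square of $4\times4$ faces, with one exception: a corner face is left unchanged if setting it to $+$ would form a checkerboard with three outside faces. Such a corner and its two outside neighbors are all $-$.

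The result is allowed. A $2\times2$ block with one face in the square is allowed by construction. Any other block meeting the square contains two adjacent $+$ faces, or else an unchanged corner and one of its outside neighbors. Thus clearing, if it changes anything, is a move in one of the two directions. It never changes $+$ to $-$, and it makes the central site and its four neighbors spinons.

\emph{The case $\lambda>0$.} A zero-energy state has the form
\[
\sum_{b\ \rm allowed}\sqrt{W(b)}\,|b\rangle\,(\text{singlets on the dimers})\otimes v_b ,
\]
where $v_b$ is a state of the spinons. Let $V_p$ be the space of states symmetric in the $p$ A spinons and in the $p$ B spinons. It contains each spin $S=0,\dots,p$ once, and it is spanned by the vectors $z^{\otimes p}\otimes w^{\otimes p}$ with $z\wedge w=1$. Contracting one pair as in Eq.~(\ref{contract}) gives an SU(2)-equivariant surjection $K:V_p\to V_{p-1}$. It is therefore an isomorphism on each spin $S<p$, and it annihilates spin $p$. By Eq.~(\ref{F}), every $F$ acts on these spaces as $K^q$.

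We claim that $v_b\in V_{p(b)}$. Call $b$ \emph{saturated} if every $5\times5$ square of sites contains spinons of both sublattices. For such $b$, the primed sum in Eq.~(\ref{H}) imposes exchange symmetry along a connected graph of the A spinons, and likewise for B. This proves the claim for saturated $b$. Otherwise, clearing a deficient square gives a configuration $b'$ with larger $p$. By downward induction on $p$ we have $v_{b'}\in V_{p(b')}$, and the constraint $Q=0$ gives $v_b=K^qv_{b'}\in V_{p(b)}$.

The remaining constraints identify the spin-$S$ parts of $v_b$ and $v_{b'}$ across each move with $p(b),p(b')\ge S$. Repeated clearing connects every allowed configuration to $g\equiv+$. Hence the singlet ground state is unique.

There is also a ground multiplet for each $S\le N/2$, given by $v_b=K^{N/2-p(b)}v$ with $v\in V_{N/2}$ of spin $S$. On large tori it is unique for $S\le N/30$. To see this, first raise $p$ until $b$ is saturated, and then clear row by row. Apart from a bounded number of rows, each $5\times5$ square is either untouched or full of spinons. Thus $p\ge N/25-O(L+M)$ throughout the sweep, and the set $\{p\ge S\}$ is connected. These multiplets form an exactly degenerate Anderson tower.

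\emph{The case $\lambda<0$.} The kernel of ${\cal H}_0$ is spanned by dimer coverings, which are singlets. All other eigenvalues of ${\cal H}_0$ are at least $\min(1,2\mu)=2|\lambda|$. Since ${\cal H}\ge{\cal H}_0$, the spin gap is at least $2|\lambda|$. Let $\widetilde W$ be $W$ with the factors $x$ omitted, and consider
\begin{equation}\label{triplet}
\Psi_t=\sum_{p(b)=1}\sqrt{\widetilde W(b)}\,|b\rangle\,(\text{singlets})\otimes|\!\uparrow\uparrow\rangle .
\end{equation}
Moves with $q=0$ annihilate this state as before. Moves with $q>0$ do so because $R=0$ and $\Pi|\!\uparrow\uparrow\rangle=0$. The sum is nonempty, as one sees by flipping a single face of the configuration $b=(-1)^l$ and then a diagonally adjacent face and their common neighbor in the row of the second, or as follows. The domain walls of $g$ are disjoint loops that miss exactly the spinons. Cover the lattice by unit squares, and replace two adjacent squares by one loop of length six; two spinons remain. Thus $\Psi_t$ is a triplet of energy exactly $2|\lambda|$.

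There is one ground state for each class of spinon-free configurations connected by moves. To describe the classes, let $h^0=0,1,2,3$ on the faces $(j,l)\equiv(0,0),(1,0),(1,1),(0,1)$ mod 2, and put $h=h^0+1-g$ mod 4. Adjacent faces differ by $\pm1$. Around a site the four steps of $h^0$ have equal signs, and at a site with one dimer exactly two are reversed by walls of $g$. So $h$ lifts to an integer height with two winding numbers, which moves conserve.

The zero-winding sector is a single class. Indeed, lowering maxima by 2 flips one face at a time, leads to a flat height, and also connects the flat heights to each other. This sector therefore has a unique ground state. We show below that its thermodynamic limit is $\omega$ as well.

\subsection{Transfer matrix and thermodynamic limit}\label{transfer}

Write $\langle\cdot\rangle$ for the classical average with weight $W$, and put $\sigma_{(j,l)}=(-1)^lb_{(j,l)}$. The domain walls of $\sigma$ have weight $c$ at an empty site, $1$ at a turn, $c'$ at a crossing, $x$ on a vertical straight segment, and $0$ on a horizontal one. The relation $cc'=2$ is the free-fermion condition of Fan and Wu.\cite{FanWu} We solve the model by the method of Ref.~\onlinecite{SML}.

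Represent a vertical wall by a Jordan-Wigner fermion $a_j$, with $n_j=a_j^\dagger a_j$. The total number is even. The row-to-row transfer matrix is the normal-ordered exponential
\begin{equation}\label{T}
T=c^L:\!\exp\sum_j\Big[\Big(\frac xc-1\Big)n_j+\frac{Y_j}{c^2}\Big]\!:\,,\qquad
Y_j=(a_j^\dagger-a_j)(a_{j+1}^\dagger+a_{j+1}).
\end{equation}
The fermions are antiperiodic in the sector even under $\sigma\to-\sigma$, and periodic in the odd sector.

To verify Eq.~(\ref{T}), expand in the $Y_j$, each of which marks a horizontal wall. A site touching no such wall receives $c(1-n_j)+xn_j$. At an end of a horizontal run, the occupation flips with weight 1. Inside a run, normal ordering replaces $(a_j^\dagger+a_j)(a_j^\dagger-a_j)=1-2n_j$ by $-2n_j=2n_j(1-2n_j)$. The last factor is the Jordan-Wigner string, so the weight is $(2/c)n_j$, as required.

The matrix $T$ factorizes over the pairs $(k,-k)$. On the two singly occupied states, the factor is $u_k=cx+2\cos k$. On the empty and doubly occupied states, with a suitable phase, it is
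\begin{equation}\label{block}
\begin{pmatrix}c^2&2\sin k\\ 2\sin k&\ c'^2+x^2+2xc'\cos k\end{pmatrix},
\end{equation}
whose determinant is $u_k^2$. Let $\Lambda_k$ be the larger eigenvalue. Its eigenvector is $(\cos\frac{\theta_k}2,\sin\frac{\theta_k}2)$, where
\begin{equation}\label{symbol}
e^{i\theta_k}=\frac{\delta_k+2i\sin k}{|\delta_k+2i\sin k|},\qquad
\delta_k=\frac{c^2-c'^2-x^2}2-xc'\cos k .
\end{equation}
In the even sector we thus have $T=\Lambda\prod_k\kappa_k^{\eta_k^\dagger\eta_k}$, with $\Lambda=\prod_{k>0}\Lambda_k$ and $\kappa_k=u_k/\Lambda_k$. The $\eta_k$ are Bogoliubov fermions with vacuum $\Omega$, and $|\kappa_k|<1$ for $k\ne0,\pi$.

At finite $L$, $\Lambda$ strictly exceeds the modulus of every other eigenvalue of $T$. In the even sector this is explicit. By the Perron-Frobenius theorem, each dominant irreducible block of $T^2$ has a positive eigenvector, and its symmetrization under $\sigma\to-\sigma$ must be $\Omega$. Now $\Omega$ has nonzero amplitude on the two uniform rows. Both lie in one block, because $T$ connects each to an alternating row. So there is only one dominant block.

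\emph{Local probabilities.} Functions odd in $\sigma$ have zero mean. An even local function is a polynomial in products of adjacent $\sigma$'s. A horizontal product inserts $1-2n_j$ between two transfer matrices. A vertical product inserts $1-2Y_j/c^2$ inside the normal ordering in Eq.~(\ref{T}), which places finitely many fermion operators on either side of $T$. By Wick's theorem, the thermodynamic limit is a polynomial in integrals
\begin{equation}\label{wick}
\int\frac{dk}{2\pi}\,e^{ikj}\kappa_k^{\,l}\,\{1,\ \cos\theta_k,\ \sin\theta_k\},\qquad l\ge0 .
\end{equation}
The integrands are bounded by 1 and are continuous in $\lambda$ for $k\neq0,\pi$. Hence all local probabilities are continuous in $\lambda$. The integrals vanish as $|j|+l\to\infty$, by dominated convergence and the Riemann-Lebesgue lemma. Hence even functions cluster in every direction.

\emph{Gap of $T$.} We have $|\kappa_k|\le\alpha$. For $\lambda\le0$ this follows from $\Lambda_k\ge c^2$. For $\lambda>0$, put $\ell_1=|1-(1-\lambda)e^{ik}|$ and $\ell_2=|1+(1+\lambda)e^{ik}|$. The matrix (\ref{block}) has trace $\ell_1^2+\ell_2^2$, and $u_k=(\ell_2^2-\ell_1^2)/2$. Therefore $\kappa_k=(\ell_2-\ell_1)/(\ell_2+\ell_1)$, which decreases from $\alpha$ to $\lambda-1>-\alpha$ on $[0,\pi]$.

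In the odd sector, the modes $k=0,\pi$ contribute $c$ if empty and $x\pm c'$ if filled. For $\lambda\ne0$, $\ln\Lambda_k$ is analytic and periodic in $k$. The product of the largest factors, divided by $\Lambda$, therefore tends to 1 as $L\to\infty$.

For $\lambda<0$, this product is attained with both modes empty. It gives one eigenvector $\Omega'$ that becomes degenerate with $\Omega$. For $\lambda>0$, it requires $k=0$ filled and $k=\pi$ empty, which is excluded because the fermion number is even. In both cases all remaining eigenvalues have modulus at most $[\alpha+o(1)]\Lambda$. In particular, for $\lambda>0$, connected correlations of arbitrary local functions are $O(\alpha^{|l|})$, uniformly in $j$.

\emph{Reweighting.} At fixed $L$, multiplying $W$ by a translation-invariant factor $0\le\phi(b)\le1$ does not change the limit $M\to\infty$, provided that $\langle\phi\rangle$ is at least an inverse power of $M$. Indeed, a small source coupled to a local function perturbs the simple dominant eigenvalue analytically. By Chernoff's bound, the volume average of that function concentrates with an error probability exponentially small in $M$. Division by $\langle\phi\rangle$ preserves this.

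One application is the zero-winding sector at $x=0$. The horizontal winding is constant on each block of $T^2$, and it vanishes on the dominant one. Given the rows $l=0$ and $l=M/2$, the height changes through the two halves of the torus are independent and, by reflection, identically distributed. They take at most $M/2+1$ values, so they agree with probability at least $1/(M/2+1)$. Restriction to zero winding thus leaves the limit unchanged.

\emph{Quantum expectations.} Enclose a local operator $O$ well inside a window, and let $\Pr(\beta)$ be the probability of the pattern $\beta$ there. The expectation in $\Psi_{\bf e}$ is
\begin{equation}\label{quantum}
\omega_{\bf e}(O)=\sum_{\beta,\beta'}\sqrt{\Pr(\beta)\Pr(\beta')}\,
\langle\beta',\chi_{\beta'}({\bf e})|O|\beta,\chi_\beta({\bf e})\rangle .
\end{equation}
This is continuous in $\lambda$. It can also be written as $\langle f_O\rangle$ for a local function $f_O$, because $\Pr(\beta')/\Pr(\beta)$ is a ratio of local weights. For disjoint windows, $\omega_{\bf e}(OO')=\langle f_Of_{O'}\rangle$.

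Finally,
\begin{equation}\label{average}
\omega=\int d{\bf e}\,\omega_{\bf e}.
\end{equation}
For $x=0$ this is trivial. For $x>0$, we use $\langle\chi_b({\bf e}')|\chi_b({\bf e})\rangle=[(1+{\bf e}\cdot{\bf e}')/2]^p$, whose integral over ${\bf e}'$ is $1/(p+1)$. Inserting $O$ lowers the exponent by a bounded amount. It also multiplies the kernel by a continuous function of $({\bf e},{\bf e}')$ that depends only on the local patterns. As $p\to\infty$, the kernel concentrates at ${\bf e}'={\bf e}$, so
\[
\langle\Psi|O|\Psi\rangle=\sum_b\frac{W(b)}{p(b)+1}\Big[\int d{\bf e}\,f_O(b)+o(1)\Big],
\]
with a uniformly bounded error. The reweighting argument applies to $\phi=1/(p+1)$. It also shows that $p\to\infty$ in probability, since the spinon density is positive (Sec.~\ref{orders}). This proves Eq.~(\ref{average}), and with it the continuity in part (c).

\subsection{The two orders: Absence of an intermediate phase}\label{orders}

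\emph{N\'eel order.} Beyond neighboring cells, only spinons contribute to the spin correlation:
\begin{equation}
\omega({\bf S}_0\cdot{\bf S}_r)=\tfrac14(-1)^{j+l}\langle\rho_0\rho_r\rangle .
\end{equation}
This vanishes for $\lambda\le0$. For $\lambda>0$, the clustering of even functions gives $m=\rho/2$, where $\rho=\langle\rho_0\rangle$.

Let an overbar denote the average over $k,k'\in[-\pi,\pi]$. By Eq.~(\ref{block}) and Jensen's formula, the logarithm of the partition function per site is $f=\frac12\overline{\ln\Phi}$, where
\begin{equation}\label{free}
\Phi=c^2+c'^2+x^2+2x(c'\cos k-c\cos k')-4\cos k\cos k' .
\end{equation}
For $\lambda>0$, write $\Phi=2(\Phi_1+2\lambda y)$, with $\Phi_1=2+\lambda^2-2\cos k\cos k'$ and $y=\cos k-\cos k'$. We use $\rho=x\,\partial_xf$ and symmetrize under $k\leftrightarrow k'$. This gives the exact formula
\begin{equation}\label{rho}
\rho=\lambda^2\;\overline{\Big(\frac{\Phi_1-2y^2}{\Phi_1^2-4\lambda^2y^2}\Big)} .
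\end{equation}

Since $|y|\le1-\cos k\cos k'\le\Phi_1/2$, the average equals $[1+O(\lambda^2)]\,\overline{\Phi_1^{-1}}+O(1)$. Near the origin, $\Phi_1\simeq\lambda^2+k^2+k'^2$, and similarly near $(\pi,\pi)$. Each point contributes $(2\pi)^{-1}\ln(1/\lambda)+O(1)$, which gives Eq.~(\ref{m}). Because $f$ is convex in $\ln x$, $\rho$ is nondecreasing. Hence $m>0$ for every $\lambda>0$.

For an SU(2)-invariant operator, $\omega_{\bf e}$ does not depend on ${\bf e}$ and coincides with $\omega$. The bound $O(\alpha^{|l|})$ of Sec.~\ref{transfer} therefore applies to connected correlations of such operators. This completes part (b).

\emph{VBS order.} Along a row, $C(j)=\langle\Omega|\prod_{i=1}^j(a_i^\dagger+a_i)(a_i^\dagger-a_i)|\Omega\rangle$. Contractions between distinct factors of the same type vanish. The mixed contractions are Fourier coefficients of $e^{i\theta_k}$. Wick's theorem gives
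\begin{equation}\label{toeplitz}
C(j)=\Delta_j[e^{i\theta}],
\end{equation}
where $\Delta_j[\psi]$ is the $j\times j$ Toeplitz determinant with symbol $\psi$.

We need the following standard results. Let $\zeta=e^{ik}$ and $\psi(\zeta)=\psi_+(\zeta)/\psi_+(1/\zeta)$, where $\psi_+$ is analytic and nonzero for $|\zeta|<1/\alpha$, and $\psi_+(0)=1$. Let $\gamma^\pm_n$ be the Fourier coefficients of $[\psi_+(\zeta)\psi_+(1/\zeta)]^{\pm1}$, and suppose that they are $O(\alpha^{|n|})$. Then
\begin{align}
\Delta_j[\psi]&={\cal E}\Big[1-\sum_{n\ge1}n\,\gamma^+_{j+n}\gamma^-_{j+n}+O(\alpha^{4j})\Big],\qquad
{\cal E}=\exp\Big[-\sum_{n\ge1}n\,(\ln\psi_+)_n^2\Big],\label{BO}\\
\Delta_j[\zeta^{-1}\psi]&=(-1)^j\Delta_{j+1}[\psi]\,\big[\gamma_j^-+O(\alpha^{3j})\big].\label{FH}
\end{align}
These are the Szeg\H{o}, Geronimo-Case-Borodin-Okounkov and Fisher-Hartwig formulas. They follow by expanding the identities in Theorems 1.1--1.3 of Ref.~\onlinecite{BW}, whose truncated Hankel operators have Hilbert-Schmidt norm $O(\alpha^j)$.

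For $\lambda<0$, we have $\delta_k+2i\sin k=\alpha^{-1}(1+\alpha\zeta)(1-\alpha/\zeta)$. Hence $e^{i\theta}=\psi$, with
\begin{equation}\label{minus}
\psi_+=\Big(\frac{1+\alpha\zeta}{1-\alpha\zeta}\Big)^{1/2},\qquad
C(\infty)=\exp\Big[-\sum_{n\ \rm odd}\frac{\alpha^{2n}}n\Big]=D^2 .
\end{equation}
This agrees with Baxter's spontaneous magnetization for the classical free-fermion model.\cite{Baxter}

It remains to show that $b$ alternates from row to row. Let $\bar\sigma_l$ be the mean of $\sigma$ along row $l$ in the infinite system. The product $\bar\sigma_0\bar\sigma_l$ is even and invariant under horizontal shifts, so clustering makes it almost surely constant. The same argument gives $\bar\sigma_l^2=C(\infty)$, so that constant has modulus $D^2$.

On the other hand, $\Omega'$ is real and nondegenerate, and hence has momentum $0$ or $\pi$. The spectral decomposition of $T$ gives $\langle\sigma_0\sigma_{(j,l)}\rangle=(\pm1)^jD'^2+O(\alpha^l)$, uniformly in $j$, where $D'$ is a limit point of $|\langle\Omega'|\sigma_0|\Omega\rangle|$. Averaging over $j$ forces the plus sign and $D'=D$. This completes part (a).

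The path (\ref{path}) is essential for the direct transition. If $0<x<c-c'$, then $\delta_k>0$ for all $k$. The symbol has zero winding number, and $C(\infty)\neq0$ even though the spinon fugacity is positive. Our path passes through the tip of this intermediate region.

\subsection{Deconfinement criticality}

\emph{Correlation length.} For $\lambda<0$, Eq.~(\ref{minus}) gives $\gamma_n^-=(-1)^n\gamma_n^+$. The inverse-square-root singularity at $\zeta=1/\alpha$ gives $\gamma_n^+\sim\alpha^nn^{-1/2}$, where $\sim$ means asymptotic equality up to a nonzero constant. Since $\sum_{n\ge1}n(-\alpha^2)^n\ne0$, Eq.~(\ref{BO}) yields
\begin{equation}
C(j)-D^2\sim(-1)^j\alpha^{2j}/j .
\end{equation}

For $\lambda>0$,
\[
\delta_k+2i\sin k=-(1+\lambda)\,\zeta^{-1}\,[1-(1-\lambda)\zeta]\,(1+\alpha\zeta).
\]
Hence $e^{i\theta}=-\zeta^{-1}\psi$, with $\psi_+^2=[1-(1-\lambda)\zeta](1+\alpha\zeta)$. As $\alpha>1-\lambda$, the nearest singularity is $\zeta=-1/\alpha$, and Eq.~(\ref{FH}) yields
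\begin{equation}
C(j)\sim(-\alpha)^j/\sqrt j .
\end{equation}
These two estimates prove Eq.~(\ref{xi}).

\emph{The critical point.} At $\lambda=0$ the symbol is $i\,{\rm sgn}(\sin k)$. Its Fourier coefficients are $2/(\pi n)$ for odd $n$ and zero otherwise. The Toeplitz matrix is antisymmetric, so $C(j)=0$ for odd $j$. For $j=2n$, separating even and odd indices gives the square of a Cauchy determinant:
\begin{equation}
C(2n)=\Big[\Big(\frac2\pi\Big)^n\prod_{i=1}^{n-1}\Big(1-\frac1{4i^2}\Big)^{i-n}\Big]^2\sim n^{-1/2}.
\end{equation}
The bracket is the diagonal correlation of the critical Ising model, which decays as $n^{-1/4}$.\cite{Wu} This completes part (c).

\emph{Unbinding of the spinons.} Let $\lambda<0$. Let $G(r)$ be the sum of $\widetilde W$ over configurations with spinons exactly at $0$ and $r$, divided by the spinon-free partition function. In the triplet (\ref{triplet}), the B spinon is displaced by $r$ from the A spinon with probability
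\begin{equation}
\frac{G(r)}{2X},\qquad X=\frac12\sum_rG(r)=\frac12\,\partial_x^2f\big|_{x=0}.
\end{equation}
A spinon in column $j$ replaces $T$ by $c^{-1}a_j^\dagger Ta_j$, whose norm is at most $\Lambda/c$. Hence $G(r)\le c^{-2}\le1/2$.

Put $\Phi_0=(c-c')^2+4(1-\cos k\cos k')$. Equation~(\ref{free}) gives
\begin{equation}
X=\tfrac12\,\overline{\Phi_0^{-1}}-\overline{(c'\cos k-c\cos k')^2\,\Phi_0^{-2}}
=\frac1{4\pi}\ln\frac1{|\lambda|}+O(1).
\end{equation}
The first average is evaluated as in Eq.~(\ref{rho}), using $c-c'\simeq\sqrt2|\lambda|$. The second stays bounded, because
\[
|c'\cos k-c\cos k'|\le(c-c')+c'(1-\cos k\cos k'),\qquad \overline{\Phi_0^{-2}}=O(\lambda^{-2}).
\]
Thus $X$ is finite throughout the VBS phase and diverges at the transition, where the two spinons leave every bounded range of separations. This proves part (d), and the theorem.

We now compare the result with the closest solvable models. RK-type theories describe transitions between two VBS states\cite{Vishwanath,Fradkin} and between crystals and topological liquids.\cite{Ardonne,Shou} Doped dimer models\cite{Poilblanc,Papanikolaou} are particularly close to ours. There a columnar crystal borders a condensate of spinless holes, and the transitions were analyzed by field theory and simulation. Frustration-free breaking of a U(1) symmetry was studied in Ref.~\onlinecite{Watanabe}. The free-fermion techniques used above are classical.

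The new ingredients are two. The dimer rule of Sec.~\ref{model} turns a free-fermion model into a model of valence bonds and spinons. The constraint (\ref{F}) then makes the spinon condensate a spontaneously ordered N\'eel state of an SU(2)-invariant Hamiltonian. Our value $\nu=1$ and the decay $j^{-1/2}$ coincide with those of the one-dimensional model of Ref.~\onlinecite{Zhang}.

\section{Summary and discussions}\label{summary}

We have constructed a finite-range multiple-exchange Hamiltonian on the spatially anisotropic triangular lattice whose ground state passes directly and continuously from VBS to N\'eel order. Both order parameters and the correlation length are known exactly, Eqs.~(\ref{D}), (\ref{xi}) and (\ref{rho}). The spinons are gapped on one side, unbind at the transition, and condense on the other side. The type of transition suggested by the finite-size data of Ref.~\onlinecite{Nishiyama} therefore does occur within the general ring-exchange family, with three spins per cell.

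The solvable point is not generic. It is multicritical, the path (\ref{path}) has a corner there, and we have not proved stability against perturbations that lift the degeneracies of Sec.~\ref{ground}. The equal-time spin correlation at $\lambda=0$ is short ranged, so there is no SO(5) symmetry between the two orders. The result is thus compatible with a weak first-order transition in generic models.\cite{Takahashi,Stocker}

We have not computed the dynamical exponent. The slope of the spin gap is set by our choice of $\mu$ and does not measure it. General bounds for frustration-free systems\cite{Masaoka} point to a value of at least 2, whereas Ref.~\onlinecite{Nishiyama} assumed the value 1. Our exponent $\nu=1$ should therefore not be read as a revision of the estimate $0.80(15)$ for that model. It remains open whether the construction can be carried out with one spin per unit cell.

\end{document}
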